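\documentclass{amsart}
\usepackage{amssymb,longtable,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercase}{Case}
\newenvironment{case}[1]{\renewcommand\theinnercase{#1}\innercase}{\endinnercase}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Cl{\operatorname{Cl}}
\def\Spec{\operatorname{Spec}}
\def\ol#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\two}[2]{\begin{array}{c}#1\\[2pt] \scriptstyle #2\end{array}}

\subjclass[2020]{14J45, 14L30}

\begin{document}

\title[Complexity one and Picard number two]
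{A short classification of the smooth rational varieties
of complexity one and Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fahrner, Hausen and Nicolussi classified the smooth rational
projective varieties of Picard number two with a torus action
of complexity one. We give a short proof of their theorem.
A determinant identity and a divisibility argument restrict the
monomials in the relations of the Cox ring to a few shapes, and
the thirteen families can then be read off. We also determine
which members of the list are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns smooth projective varieties of Picard number two
with a large torus action, over an algebraically closed field $\KK$
of characteristic zero. The toric ones were found by
Kleinschmidt~\cite{Kl}. The next case is complexity one, where a
torus of dimension $\dim(X)-1$ acts effectively on $X$. For rational
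$X$ it was settled by Fahrner, Hausen and
Nicolussi~\cite[Thm.~1.1]{FHN}. Their approach via Cox rings has since
been carried over to intrinsic quadrics~\cite{FaHa} and to general
arrangement varieties of complexity two~\cite{HHW}.

Our aim is a simpler proof of their theorem. We state it with the
original numbering and coordinates. Each entry describes a variety
by its $\ZZ^2$-graded Cox ring and an ample class $u$. The generators
are the $T_i$ occurring in the relations, followed in Nos.~4 to~12
by further variables $S_1,\dots,S_m$. Their degrees are the columns
of the given matrix.

\begin{theorem}\label{thm:main}
Consider the data in the table below.
\begin{enumerate}
\item[(i)] Any smooth rational projective non-toric variety with
Picard number two and a torus action of complexity one is isomorphic
to a variety of the table.
\item[(ii)] Every entry of the table defines such a variety.
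\item[(iii)] Different entries, or different parameter values, give
non-isomorphic varieties, except in No.~13. There $\lambda$ and
$\lambda'$ give isomorphic varieties if and only if the sets
$\{0,1,\lambda,\infty\}$ and $\{0,1,\lambda',\infty\}$ are
projectively equivalent.
\end{enumerate}

{\footnotesize
\setlength{\tabcolsep}{2pt}
\setlength{\arraycolsep}{1pt}
\begin{longtable}{ccccc}
No. & relations & degrees & $u$ & $\dim$
\\ \toprule
1 & $T_1T_2T_3^2+T_4T_5+T_6T_7$
& $\two{\mat{0&0&1&1&1&1&1\\ 1&1&0&a&2-a&b&2-b}}{1\le a\le b}$
& $\mat{1\\ 1+b}$ & $4$
\\ \midrule
2 & $T_1T_2T_3+T_4T_5+T_6T_7$
& $\mat{0&0&1&1&0&1&0\\ 1&1&0&1&1&1&1}$
& $\mat{1\\ 2}$ & $4$
\\ \midrule
3 & $T_1T_2T_3^2+T_4T_5+T_6^2$
& $\two{\mat{0&0&1&1&1&1\\ 1&1&0&2-a&a&1}}{a\ge1}$
& $\mat{1\\ 1+a}$ & $3$
\\ \midrule
4 & $\two{T_1T_2^{l_2}+T_3T_4^{l_4}+T_5T_6^{l_6}}
{m\ge0,\ l_i\ge1,\ l_2=a+l_4=b+l_6}$
& $\two{\mat{0&1&a&1&b&1&c_1&\dots&c_m\\ 1&0&1&0&1&0&1&\dots&1}}
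{0\le a\le b,\ c_1\le\dots\le c_m,\ d:=\max(b,c_1,\dots,c_m)}$
& $\mat{d+1\\ 1}$ & $m+3$
\\ \midrule
5 & $\two{T_1T_2+T_3^2T_4+T_5^2T_6}{m\ge0}$
& $\two{\mat{0&2a+1&a&1&a&1&1&\dots&1\\ 1&1&1&0&1&0&0&\dots&0}}{a\ge0}$
& $\mat{2a+2\\ 1}$ & $m+3$
\\ \midrule
6 & $\two{T_1T_2+T_3T_4+T_5^2T_6}{m\ge1}$
& $\two{\mat{0&2c+1&a&b&c&1&1&\dots&1\\ 1&1&1&1&1&0&0&\dots&0}}
{0\le a<b,\ a+b=2c+1}$
& $\mat{2c+2\\ 1}$ & $m+3$
\\ \midrule
7 & $\two{T_1T_2+T_3T_4+T_5T_6}{m\ge1}$
& $\mat{0&0&0&0&-1&1&1&\dots&1\\ 1&1&1&1&1&1&0&\dots&0}$
& $\mat{1\\ 2}$ & $m+3$
\\ \midrule
8 & $\two{T_1T_2+T_3T_4+T_5T_6}{m\ge2}$
& $\two{\mat{0&0&0&0&0&0&1&1&\dots&1\\ 1&1&1&1&1&1&0&a_2&\dots&a_m}}
{0\le a_2\le\dots\le a_m,\ a_m>0}$
& $\mat{1\\ a_m+1}$ & $m+3$
\\ \midrule
9 & $\two{T_1T_2+T_3T_4+T_5T_6}{m\ge2}$
& $\two{\mat{0&a_2&\dots&a_6&1&\dots&1\\ 1&1&\dots&1&0&\dots&0}}
{\substack{0\le a_3\le a_5\le a_6\le a_4\le a_2\\ a_2=a_3+a_4=a_5+a_6}}$
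& $\mat{a_2+1\\ 1}$ & $m+3$
\\ \midrule
10 & $\two{T_1T_2+T_3T_4+T_5^2}{m\ge1}$
& $\mat{1&1&1&1&1&0&\dots&0\\ -1&1&0&0&0&1&\dots&1}$
& $\mat{2\\ 1}$ & $m+2$
\\ \midrule
11 & $\two{T_1T_2+T_3T_4+T_5^2}{m\ge2}$
& $\two{\mat{1&1&1&1&1&0&a_2&\dots&a_m\\ 0&0&0&0&0&1&1&\dots&1}}
{0\le a_2\le\dots\le a_m,\ a_m>0}$
& $\mat{a_m+1\\ 1}$ & $m+2$
\\ \midrule
12 & $\two{T_1T_2+T_3T_4+T_5^2}{m\ge2}$
& $\two{\mat{1&1&1&1&1&0&\dots&0\\ 0&2c&a&b&c&1&\dots&1}}
{0\le a\le c\le b,\ a+b=2c}$
& $\mat{1\\ 2c+1}$ & $m+2$
\\ \midrule
13 & $\begin{array}{c}T_1T_2+T_3T_4+T_5T_6,\\
\lambda T_3T_4+T_5T_6+T_7T_8\\
\scriptstyle\lambda\in\KK\setminus\{0,1\}\end{array}$
& $\mat{1&0&1&0&1&0&1&0\\ 0&1&0&1&0&1&0&1}$
& $\mat{1\\ 1}$ & $4$
\\ \bottomrule
\end{longtable}
}
\end{theorem}

Part~(iii) makes a small correction to the uniqueness assertion
of~\cite{FHN}. The coincidence of $\lambda$ with $\lambda^{-1}$ is
noted in~\cite[Sec.~6]{FHN}, but $1-\lambda$ gives the same variety
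too. As in~\cite[Thms.~1.2 and~1.3]{FHN}, the theorem yields the Fano
and the almost Fano varieties of this class.

\begin{corollary}\label{cor:fano}
Nos.~2 and~13 are Fano. Any other variety of the table is Fano
if and only if the following number $\delta$ is positive.
\[
\begin{array}{cl@{\qquad}cl}
\text{No.}&\delta&\text{No.}&\delta\\ \hline
1&4-3b&8&4+\sum a_k-ma_m\\
3&3-2a&9&m-2a_2\\
4&3+a+b-l_2+\sum c_k-(m+2)d&10&3-m\\
5&m-2a&11&3+\sum a_k-ma_m\\
6&m-3c-1&12&m-3c\\
7&4-m
\end{array}
\]
The anticanonical class is nef but not ample exactly for $\delta=0$.
It is then also big, except in No.~4 with $l_2=l_4=l_6=3$ and all
$c_k=0$.
\end{corollary}

Let us compare the two proofs. From~\cite{FHN} we take the starting
point: the trinomial Cox ring of~\cite{HaSu,HaHe}, the division of
its generators by an ample class, and the test of smoothness at
points with two non-zero coordinates. Such arguments appear earlier,
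for intrinsic quadrics, in~\cite{BeHa2}. In~\cite{FHN}, a study of the
tropical variety and the ambient fan leads to nine constellations for
the numbers of variables in the monomials. These are subdivided by
the position of the degrees, and a system of Diophantine equations is
solved in each subcase. We need no fan and no such enumeration. We
only ask whether every monomial has variables on both sides of the
ample class. The identity~\eqref{eq:key} and one reduction modulo an
exponent then show that almost all relevant determinants equal one,
so that the degrees are found as in the toric case. No result
of~\cite{FHN} is used.

Section~\ref{sec:cox} collects the facts on Cox rings that we quote.
Section~\ref{sec:mon} determines the possible monomials, and
Section~\ref{sec:proof} derives the theorem and its corollary.

\section{Cox rings in complexity one}\label{sec:cox}

We begin with the rings that occur.

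\begin{construction}\label{con:R}
Let $r\ge2$. In a polynomial ring with $N$ variables, take monomials
$f_0,\dots,f_r$ of total degree at least two, no two of which share a
variable. Let $L\subseteq\KK^{r+1}$ be a two-dimensional subspace on
which any two coordinates are linearly independent. Define $R$ by
the $r-1$ relations expressing $(f_0,\dots,f_r)\in L$, and set
$\ol X:=\Spec R\subseteq\KK^N$. After rescaling variables, the
relations are $f_0+f_1+f_2$ for $r=2$, and $f_0+f_1+f_2$,
$\lambda f_1+f_2+f_3$ with $\lambda\ne0,1$ for $r=3$.
\end{construction}

\begin{theorem}[{\cite[Thm.~1.3]{HaSu},
\cite[Thm.~1.1, Prop.~2.1]{HaHe}}]\label{thm:cox}
\leavevmode
\begin{enumerate}
\item[(i)] The Cox ring of a non-toric normal rational projective
variety with a torus action of complexity one is a ring $R$ as above.
The variables are homogeneous, and all $f_i$ have the same
degree~$\mu$.
\item[(ii)] Every ring $R$ as above is a normal domain of dimension
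$N-r+1$. It is factorial if and only if the $r+1$ numbers
$\gcd(\text{exponents of }f_i)$ are pairwise coprime.
\end{enumerate}
\end{theorem}

In~\cite{HaSu}, an $f_i$ may also be a single variable. Such variables
can be eliminated one by one. Some relation survives, because a
projective variety with a polynomial Cox ring is toric.

The class group of a smooth rational projective variety is finitely
generated. It is torsion free, since such a variety has no
non-trivial connected finite \'etale covers~\cite[Cor.~4.18]{De}.
In Picard number two it is therefore $\ZZ^2$, and the following
standard facts apply; see~\cite[Secs.~1.5, 1.6 and~3.1--3.3]{ADHL}.

\begin{remark}\label{rem:git}
Let $R$ be a finitely generated $\ZZ^2$-graded algebra. Then
$H:=(\KK^*)^2$ acts on $\ol X=\Spec R$. For $u\in\ZZ^2$, let
$\wh X\subseteq\ol X$ be the set of $u$-semistable points, that is,
points at which some element of degree $ku$, $k>0$, does not vanish.
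\begin{enumerate}
\item[(i)] Suppose that $R$ is the Cox ring of a smooth projective
variety $X$ and that $u$ is ample. Then $R$ is factorial,
$\ol X\setminus\wh X$ has codimension at least two, and $\wh X$ is an
$H$-torsor over $X$. In particular, $\wh X$ is smooth and $H$ acts
freely on it.
\item[(ii)] Conversely, let $R$ be factorial, with homogeneous
generators whose degrees lie in an open half-plane. Suppose that
$\ol X\setminus\wh X$ has codimension at least two and that $\wh X$
is smooth with free $H$-action. Then $X=\wh X/H$ is smooth and
projective with class group $\ZZ^2$, Cox ring $R$ and ample class~$u$.
\end{enumerate}
\end{remark}

\begin{notation}\label{not:sides}
Let $R$ be as in Construction~\ref{con:R}, graded by $\ZZ^2$ with
homogeneous variables and $\deg f_i=\mu$ for all $i$. Assume that $u$
and the degrees of the variables lie in an open half-plane, and that
none of these degrees is proportional to $u$. For a variety as in
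Theorem~\ref{thm:main}~(i), any general ample class $u$ will do.

A variable $v$ is \emph{positive} or \emph{negative} according to the
sign of $\det(u,\deg v)$. This divides the variables into two
\emph{sides}, which are exchanged by reversing the orientation
of~$\ZZ^2$. \emph{The letters $x,x',x_i$ always denote positive
variables, and $y,y',y_i$ negative ones.} In a monomial such as $xx'$,
different letters denote different variables. For Laurent monomials
$g,h$ put
\[
[g,h]\ :=\ \det(\deg g,\deg h),
\]
and write $[g,\mu]$ for $[g,f_i]$ and $[\mu,g]$ for $[f_i,g]$. The
bracket is antisymmetric and takes products to sums. We have
$[y,x]\ge1$ for all $x$ and $y$.
\end{notation}

\begin{lemma}\label{lem:points}
In the setting of Notation~\ref{not:sides}, a point $z\in\ol X$
\begin{enumerate}
\item[(i)] lies in $\wh X$ if and only if each side has a variable
that is non-zero at~$z$,
\item[(ii)] has trivial isotropy in $H$ if and only if the degrees
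of the variables that are non-zero at $z$ generate $\ZZ^2$,
\item[(iii)] is smooth if and only if at least $r-1$ of the
differentials $df_i(z)$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The point is semistable if and only if $u$ lies in the cone spanned by
the degrees of its non-zero coordinates. This gives~(i), and~(ii) is
clear. As the $f_i$ have no common variables, the differential of
$(f_0,\dots,f_r)$ at $z$ has as its image the coordinate subspace
$E\subseteq\KK^{r+1}$ belonging to the indices with $df_i(z)\ne0$.
The Jacobian of the relations has rank $r-1$ if and only if
$E+L=\KK^{r+1}$. By the condition on $L$, this means $\dim E\ge r-1$.
\end{proof}

\section{Constraints on the monomials}\label{sec:mon}

In this section $X$ is as in Theorem~\ref{thm:main}~(i), and we use
Notation~\ref{not:sides} for its Cox ring. Each side has at least two
variables, because its zero set in $\ol X$ contains the origin and
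misses $\wh X$, hence has codimension at least two.

We call $f_i$ \emph{mixed} if it involves variables of both sides.
If $f_i$ is a power of one variable, we call both $f_i$ and this
variable \emph{pure}. A variable is \emph{free} if it occurs in
no~$f_i$. Our goal is the following alternative.

\begin{proposition}\label{prop:main}
After exchanging the sides if necessary, one of the following holds.
\begin{enumerate}
\item[(I)] All $f_i$ are mixed and linear in the negative variables,
and $[y,x]=1$ for all $x,y$.
\item[(II)] We have $r=2$, all free variables are negative, and each
$f_i$ has one of the shapes
\[
xx',\qquad x^2,\qquad xy,\qquad x^2y,\qquad x^2yy'.
\]
The first shape occurs at least once and the second at most once.
Moreover, $[y,x]=2$ if $xy$ is one of the $f_i$, and $[y,x]=1$ for all
other pairs.
\end{enumerate}
\end{proposition}

Call a variable $v$ \emph{good} if some $f_i$ equals $v^av'$ with
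$a\ge1$ and a variable $v'\ne v$. Call $v$ \emph{bad} if it is neither
good nor pure. For example, free variables are bad, and in a monomial
$x^2y$ the variable $x$ is good and $y$ is bad. The first lemma is our
form of the smoothness test in~\cite[Lemma~3.9, Rem.~4.1]{FHN}.

\begin{lemma}\label{lem:pair}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $x,y$ are not pure and do not occur in a
common $f_i$. Then $[y,x]=1$, and at least $r-1$ of the two variables
are good. In particular, if one is bad, then the other is good
and $r=2$.
\item[(ii)] A mixed $f_i$ with more than two variables has the shape
$x^ayy'$ or $xx'y^b$, and $[y,x]=1$ for all $x,y$ occurring in it.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x,y$ as in~(i), or from a monomial as in~(ii). No $f_j$ lies in
$\KK[x,y]$. Hence the point $z$ with $x=y=1$ and all other coordinates
zero lies in $\wh X$, and Lemma~\ref{lem:points}~(ii) gives $[y,x]=1$.
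We have $df_j(z)\ne0$ if and only if $f_j=x^ay^bv$ with a third
variable $v$, where necessarily $a+b\ge1$. At least $r-1\ge1$
monomials have this form, which proves~(i). In~(ii) we get
$f_i=x^ay^bv$. If $v$ is negative, the same argument for the pair
$x,v$ gives $b=1$. If $v$ is positive, the pair $v,y$ gives $a=1$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:mixed}
Suppose that at least two of the $f_i$ are mixed. Then no $f_i$ is
pure, and $[y,x]=1$ for all $x,y$. Moreover, there is a side in whose
variables all mixed $f_i$ are linear.
\end{lemma}

\begin{proof}
Let $i,j,k$ be indices of mixed monomials. Write $f_i=f_i^+f_i^-$,
where $f_i^+$ is a product of $p_i\ge1$ positive variables and $f_i^-$
of $q_i\ge1$ negative ones, counted with multiplicity. Then
\[
\varepsilon_i\ :=\ [f_i^-,f_i^+]-p_iq_i\ \ge\ 0,
\]
with equality if and only if $[y,x]=1$ for all $x,y$ in $f_i$. For
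$i\ne j$, Lemma~\ref{lem:pair}~(i) gives $[f_i^-,f_j^+]=q_ip_j$. Since
$f_i^-/f_j^-$ and $f_i^+/f_j^+$ have opposite degrees, we obtain
\begin{equation}\label{eq:key}
0\ =\ [f_i^-/f_j^-,\,f_i^+/f_j^+]
\ =\ (p_i-p_j)(q_i-q_j)+\varepsilon_i+\varepsilon_j .
\end{equation}

If $p_i\ge2$, then the negative variables of $f_i$ are bad. By
Lemma~\ref{lem:pair}~(i), every other mixed monomial then has the
shape $x^ay$. Likewise, if $q_j\ge2$, then every mixed monomial other
than $f_j$ has the shape $xy^b$. If both happened, we would have
$i=j$ and $p_k=q_k=1$ for $k\ne i$, contradicting~\eqref{eq:key}
for the pair $i,k$. By symmetry we may thus assume that all $q_i$
equal one. Then~\eqref{eq:key} shows that all $\varepsilon_i$ vanish.

Some mixed monomial has the shape $x^ay$: we have just seen this if
some $p_i\ge2$, and otherwise it is trivial. Hence
$[\mu,x]=[y,x]=1$. So $\mu$ is primitive, and no $f_i$ is pure.
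Lemma~\ref{lem:pair}~(i) now covers all remaining pairs $x,y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If all $f_i$ are mixed, Lemma~\ref{lem:mixed} gives~(I). Otherwise we
may assume that some $f_i$ has only positive variables. Then
$[y,\mu]\ge2$ for all~$y$. Moreover, every monomial contains a
positive variable, so no negative variable is pure.

\emph{Step 1. Every monomial has one of the shapes $x^l$, $xx'$,
$x^ay$, $x^ayy'$.}
A good negative variable $y$ lies in a monomial $xy^b$ with
$[y,x]=[y,\mu]\ge2$. By Lemma~\ref{lem:mixed}, this is then the only
mixed monomial. So at most one negative variable is good, and we can
fix a bad one, $y_0$. Lemma~\ref{lem:pair}~(i), applied with $y_0$,
shows that no positive variable is free. It also shows that a monomial
which is neither mixed nor pure has only good variables, hence has
the shape $xx'$.

Now let $f_i$ be mixed. If it has several negative variables, it has
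the shape $x^ayy'$ by Lemma~\ref{lem:pair}~(ii). Otherwise there is a
negative variable outside $f_i$. This variable is bad, since a good
one would lie in the only mixed monomial. Thus the positive variables
of $f_i$ are good, and $f_i$ has the shape $x^ay$.

\emph{Step 2. At most one monomial is pure.}
Suppose that $f_0=x_0^{l_0}$ and $f_1=x_1^{l_1}$. The exponents of the
pure monomials are pairwise coprime by Theorem~\ref{thm:cox}~(ii), so
$\mu$ is divisible by $l_0l_1\ge6$. A monomial $xx'$ would give
$[y_0,\mu]=2$, and a monomial $x^ayy'$ would give $[\mu,x]=2$. Hence
neither occurs. By Lemma~\ref{lem:mixed}, all monomials are pure,
except possibly for one of shape $x^ay$. If there is no exception,
put $y:=y_0$.

The plane $L$ contains a vector whose only zero coordinate is the
$0$-th one. So there is a point of $\wh X$ whose non-zero coordinates
are precisely $y$ and the variables of $f_1,\dots,f_r$. Their degrees
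must generate $\ZZ^2$. Modulo $l_0$, the degree $\mu$ vanishes, and by
coprimality so do the degrees of all pure variables other than $x_0$.
This leaves $\deg y$ alone, or $\deg x$ and $\deg y\equiv-a\deg x$.
Thus $(\ZZ/l_0\ZZ)^2$ is cyclic, which is absurd.

\emph{Step 3. The exponents.}
Some monomial has the shape $xx'$. Indeed, if none is pure, this
follows from Step~1. If one is pure, then at most one is mixed, and
there are at least three monomials. Lemma~\ref{lem:pair}~(i) for the
variables of $xx'$ gives $r=2$, as $y_0$ is bad, and it gives
\[
[y,\mu]=2\quad\text{for all } y.
\]
For a monomial $x^l$ this forces $l=2$ and $[y,x]=1$ for all $y$. For
a monomial $x^ay$ it reads $a[y,x]=2$. For a monomial $x^ayy'$ it
reads $a+[y,y']=2=a+[y',y]$, whence $a=2$. Together with
Lemma~\ref{lem:pair}, this proves~(II).
\end{proof}

To find the degrees, we use the observation behind the Cox ring proof
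of Kleinschmidt's theorem; compare~\cite{BeHa1}
and~\cite[Prop.~4.1]{HLU}.

\begin{lemma}\label{lem:kl}
Let $A$ be a set of positive and $B$ a set of negative variables, both
non-empty, with $[y,x]=1$ for all $x\in A$ and $y\in B$. Then the
degree is constant on $A$ or on~$B$.
\end{lemma}

\begin{proof}
If $y,y'\in B$ have different degrees, then these are linearly
independent, because $[y,x]=[y',x]=1$ for $x\in A$. The same two
equations then determine $\deg x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:fano}}\label{sec:proof}

We first read off the table from the two parts of
Proposition~\ref{prop:main}. Let $m$ be the number of free variables.
If all $[y,x]$ equal one and the degree is constant on one side, we
choose coordinates on $\ZZ^2$ in which this degree is $(1,0)$ and the
degrees on the other side have the form $(*,1)$. We may still
\emph{shear}, that is, add a common integer to the entries~$*$.
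Results are compared with the table up to renumbering the variables
and swapping the two rows of the degree matrix.

\begin{case}{(I)(a)}
Every $f_i$ has two variables. We obtain Nos.~4 and~13.
\end{case}

\begin{proof}
Write $f_i=x_i^{e_i}y_i$. The free variables are bad, so they lie on
one side by Lemma~\ref{lem:pair}~(i). If some $e_i\ge2$, then $y_i$ is
bad and they are negative. Otherwise we achieve this by exchanging
the sides. As $[y_0,\mu]=e_0\ne0$, the equations
$[y_0,x_i]=[\mu,x_i]=1$ show that all $x_i$ have the same degree
$(1,0)$. Arrange $e_0\ge\dots\ge e_r$ and shear to
$\deg y_0=(0,1)$. Then $\deg y_i=(e_0-e_i,1)$, and the free variables
have degrees $(c_k,1)$. For $r=2$ this is No.~4. For $r\ge3$,
Lemma~\ref{lem:pair}~(i) shows that $r=3$ and that all variables are
good. So $m=0$ and all $e_i=1$, which is No.~13.
\end{proof}

\begin{case}{(I)(b)}
Some monomial, say $f_0$, has more than two variables. We obtain
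No.~2.
\end{case}

\begin{proof}
By Lemma~\ref{lem:pair}~(ii), $f_0=xx'y_0$. Its variables are bad, so
$r=2$ and all other variables are good. Thus $m=0$, $f_1=x_1y_1$ and
$f_2=x_2y_2$. Since $[y_0,\mu]=2$ and $[y_1,\mu]=1$, the negative
degrees are not all equal. By Lemma~\ref{lem:kl}, all positive degrees
equal $(1,0)$. Shearing to $\deg y_0=(0,1)$ gives
$\deg y_1=\deg y_2=(1,1)$.
\end{proof}

\begin{case}{(II)(a)}
No monomial is mixed. We obtain Nos.~8, 9, 11 and~12.
\end{case}

\begin{proof}
The relation is $T_1T_2+T_3T_4+T_5T_6$ or $T_1T_2+T_3T_4+T_5^2$. The
negative variables are the free ones, so $m\ge2$. If they have the same
degree $(1,0)$, shear the positive degrees $(*,1)$ so that the least
entry $*$ is zero. Homogeneity of the relation gives No.~9 or~12.
Otherwise all positive degrees equal $(1,0)$ by Lemma~\ref{lem:kl}.
Normalizing the negative degrees in the same way gives No.~8 or~11.
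\end{proof}

\begin{case}{(II)(b)}
A monomial $xy$ occurs. We obtain Nos.~7 and~10.
\end{case}

\begin{proof}
As $[y,x]=2$, the other two monomials are not mixed, by
Lemma~\ref{lem:mixed}. Hence there is a free negative variable $y'$.
From $[y',x]=1$ we see $\deg y'\ne\deg y$. By Lemma~\ref{lem:kl}, the
variables of the other two monomials have a common degree. We may
take it to be $(0,1)$, and $\deg y'=(1,0)$. Then $\deg x=(*,1)$ and
$\deg y=(1,*)$ add up to $\mu=(0,2)$, so they are $(-1,1)$ and $(1,1)$.
The degree of any free variable has determinant one with both $(0,1)$
and $(-1,1)$, hence equals $(1,0)$.
\end{proof}

\begin{case}{(II)(c)}
There are mixed monomials, but none of shape $xy$. We obtain
Nos.~1, 3, 5 and~6.
\end{case}

\begin{proof}
A monomial of shape $xx'$ has the same degree as one of shape $x^2y$
or $x^2yy'$. So the positive degrees are not all equal. By
Lemma~\ref{lem:kl}, the negative degrees equal $(1,0)$ and the
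positive ones have the form $(*,1)$.

Suppose that $x^2yy'$ occurs. Its variables are bad, so no other
variable is bad. Thus $m=0$ and the other two monomials are not mixed.
Shearing to $\deg x=(0,1)$ gives $\mu=(2,2)$, and we have No.~1 or~3.

Otherwise $\mu=(2c+1,2)$, where $(c,1)$ is the degree of $x$ in each
monomial $x^2y$. In particular no monomial is a square. Among the
variables of the monomials of shape $xx'$, take one with least entry
$*$ and shear its degree to $(0,1)$. Its partner has degree
$(2c+1,1)$, so $c\ge0$. Two mixed monomials give No.~5. A single one
gives No.~6, where $m\ge1$ because there are at least two negative
variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Every entry of the table satisfies the assumptions of
Notation~\ref{not:sides}. For a suitable orientation, its negative
variables are as follows, where $S$ stands for $S_1,\dots,S_m$.
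\[
\begin{array}{ll@{\qquad\quad}ll}
\text{Nos. }1,3: & T_1,T_2 & \text{Nos. }6,7: & T_6,S\\
\text{No. }2: & T_3,T_4,T_6 & \text{Nos. }8,9,11,12: & S\\
\text{No. }4: & T_1,T_3,T_5,S & \text{No. }10: & T_2,S\\
\text{No. }5: & T_4,T_6,S & \text{No. }13: & T_2,T_4,T_6,T_8
\end{array}
\]
These are the divisions found in the five cases above. The graded
ring and the division determine $\wh X$, and hence $X=\wh X/H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
We check the hypotheses of Remark~\ref{rem:git}~(ii), using
Lemma~\ref{lem:points}. The ring is factorial by
Theorem~\ref{thm:cox}~(ii). The zero set of either side has
codimension at least two in $\ol X$. Indeed, either the side has at
least $r+1$ variables, or $r=2$ and it has two variables, whose
vanishing leaves a non-zero relation.

We have $[y,x]=1$ for all pairs, except for the monomial $xy$ in
Nos.~7 and~10. Where this monomial is non-zero, the relation forces a
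further positive variable to be non-zero. So $H$ acts freely
on~$\wh X$.

At a singular point of $\ol X$, at least three of the $df_i$ vanish.
In Nos.~4 to~12 this makes all positive variables vanish. In Nos.~1
to~3 it gives $T_1T_3=T_2T_3=0$ and $T_i=0$ for $i\ge4$, and $T_1,T_2$
lie on the same side. In No.~13 all four monomials vanish, and at most
one coordinate is non-zero. In no case does the point lie in $\wh X$.

Thus $X=\wh X/H$ is smooth and projective of dimension $N-r-1$, with
the stated Cox ring and ample class. It is not toric, as $\ol X$ is
singular at the origin. All monomials but at most one, say $f_0$,
contain a variable with exponent one. Therefore
$f_1/f_0,\dots,f_r/f_0$ are part of a basis of the character lattice
of $(\KK^*)^N/H$. They are the first $r$ coordinates of a splitting
$(\KK^*)^N/H\cong(\KK^*)^r\times\mathbb T$. The torus $\mathbb T$ fixes
the ratios $f_i/f_0$ and so acts on $X$. The open subset of $X$ where
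no variable vanishes is $C\times\mathbb T$, with $C$ open in the line
$\PP(L)$. Hence $X$ is rational and the action has complexity one.
\end{proof}

\begin{remark}\label{rem:ample}
For a variety of the table, the ample cone is the open cone between
the degrees closest to $u$ on either side. Indeed, all classes in this
cone define the same $\wh X$, so they are ample. The degree of a pure
variable is the midpoint of the degrees in a monomial $xx'$, so each
boundary ray contains the degree of a non-pure variable $v$. The
non-zero points of the $v$-axis lie in $\ol X$, are semistable for
$\deg v$ and have infinite isotropy. By Remark~\ref{rem:git}~(i),
$\deg v$ is not ample. The claim follows by convexity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
An isomorphism between two listed varieties induces compatible
isomorphisms of class groups and Cox rings. The relations have no
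linear terms, so the latter lifts to a graded isomorphism of the
polynomial rings that respects the ideals of relations. It preserves
$N$, $r$, $\mu$ and the degrees of the variables with multiplicities.
By Remark~\ref{rem:ample} it also preserves their division into two
sides. The ideal generated by the variables of a side is generated by
all homogeneous polynomials with degree on that side of $u$, so the
pair of these two ideals is preserved as well. In Case~(I) the
relations lie in both ideals, in Case~(II) only in the positive one.
Hence the case is an invariant, and so is the positive side in
Case~(II).

In Case~(II) we have the following invariants.
\[
\begin{array}{l|cccccccc}
\text{No.}&1&3&5&6&7&8,9&10&11,12\\ \hline
\text{number of positive variables}&5&4&4&5&5&6&4&5\\
\text{rank of the quadratic part of the relation}&4&3&2&4&6&6&5&5
\end{array}
\]
The class $\mu$ is divisible by two in No.~1 but not in No.~6. The
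negative degrees are all equal in Nos.~9 and~12 but not in Nos.~8
and~11. So the number of the entry is determined, and $N$ gives $m$.
Nos.~7 and~10 have no other parameter. In the remaining entries, the
coordinates $(1,0)$, $(*,1)$ used above are unique up to a shear. The
shear is fixed by $\mu=(2,2)$ in Nos.~1 and~3, and otherwise by the
least entry $*$ being zero. As the parameters are ordered, they can be
read off from $\mu$ and the degrees.

In Case~(I), No.~13 is the only entry with $r=3$. No.~4 has a side
consisting of three variables of equal degree, and No.~2 does not.
Consider No.~4. If both sides are of this kind, then $m=a=b=0$, and
$\mu$ determines $l_2=l_4=l_6$. Otherwise an isomorphism respects the
positive side. It then preserves the subring $B=\KK[T_2,T_4,T_6]$
spanned by the degrees $(*,0)$, and the free $B$-module spanned by the
degrees $(*,1)$. The relation lies in this module, and its
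coefficients in any basis generate the ideal
$\langle T_2^{l_2},T_4^{l_4},T_6^{l_6}\rangle$ of~$B$. The degrees of
the minimal generators of this ideal give $l_2\ge l_4\ge l_6$, and
hence $a$ and $b$. Now $\mu=(l_2,1)$ fixes the shear, and the remaining
degrees give the~$c_k$.

In No.~13 the relations span the pencil of bilinear forms
\[
s\,T_1T_2+(s-\lambda t)\,T_3T_4+(s-t)\,T_5T_6-t\,T_7T_8,
\]
which degenerate at $s/t=0,\lambda,1,\infty$. An isomorphism acts
linearly on the two sides, possibly exchanging them, so it preserves
this set up to projective equivalence. Conversely, a projective
equivalence of two such sets matches the four coefficients up to order
and scalar factors. Permuting and rescaling the variables then
identifies the two pencils.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
As $R$ is a complete intersection, $-\mathcal K_X$ is the sum of the
degrees of the variables minus $(r-1)\mu$;
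see~\cite[Prop.~3.3.3.2]{ADHL}. We compare it with the cone of
Remark~\ref{rem:ample}. In Nos.~2 and~13 we get the ample classes
$(2,4)$ and $(2,2)$. In the other entries, write $-\mathcal K_X$ in the
basis formed by the two degrees bounding the ample cone. One
coefficient is positive and the other is $\delta$. For $\delta=0$, the
class lies on a boundary ray of the ample cone. It is big if and only
if the degree of some variable lies beyond that ray. By the table,
this fails only in No.~4 with $a=b=0$ and all $c_k=0$, where
$\delta=3-l_2$.
\end{proof}

\end{document}
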